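\documentclass[10pt,a4paper,reqno]{amsart}
\usepackage{amsfonts,amsthm,amsmath,amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\newtheorem{lemma}{Lemma}
\newtheorem{THEO}{Theorem}
\renewcommand{\theTHEO}{\Alph{THEO}}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{problem}{Problem}
\theoremstyle{remark}
\newtheorem{remark}{Remark}
\newtheorem{example}{Example}

\newcommand{\bC}{\mathbb C}
\newcommand{\bR}{\mathbb R}
\newcommand{\bZ}{\mathbb Z}
\newcommand{\T}{\mathcal T}
\newcommand{\R}{\mathcal R}
\newcommand{\Ga}{\Gamma}
\newcommand{\la}{\lambda}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\im}{Im}
\numberwithin{equation}{section}

\begin{document}

\title[Strebel differentials of arbitrary order]{On existence and uniqueness of Strebel differentials of arbitrary order}
\author{Claude}
\date{Autonomous unpublished manuscript}

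\begin{abstract}
We extend Strebel's existence and uniqueness theorem from quadratic differentials to differentials of any order $k$. On a compact Riemann surface, prescribe the poles of order $-k$ with their residues, and bound the orders of the other poles. We prove that exactly one positive $k$-differential with these data has a level function whose local minima lie on one level and whose zeros above that level are simple saddles. For each $k$ this gives a parametrization of the decorated Teichm\"uller space by metric ribbon graphs. On the sphere it gives a higher order Chebotarev continuum, which generalizes the Bergkvist--Rullg\aa rd tree of Heine--Stieltjes theory. For odd $k$ we also find local coordinates on the set of generic positive differentials on a fixed surface.
\end{abstract}

\maketitle

\section{Introduction}

\begin{definition}
Let $Y$ be a compact connected Riemann surface and let $k\ge2$. A \emph{$k$-differential} $\Psi$ on $Y$ is a non-zero meromorphic section of the $k$-th power of the canonical bundle. A \emph{flat coordinate} is a local coordinate $w=x+iy$ in which $\Psi=dw^k$.
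\end{definition}

Flat coordinates exist away from the zeros and poles, and any two of them are related by $w\mapsto\zeta w+c$ with $\zeta^k=1$. They define a flat metric, and the lines $y=\mathrm{const}$ are the \emph{trajectories} of $\Psi$. We give poles negative orders. A point of order $\mu>-k$ is then a cone point of angle $2\pi(k+\mu)/k$, and a pole of order $-k$ is the end of a half-infinite cylinder, see \cite{BCGGM}.

For $k=2$ the basic result is Strebel's theorem \cite[\S23]{Str}. Mark $n\ge1$ points on a surface of genus $g$, where $2g-2+n>0$, and assign a positive number to each. Then exactly one quadratic differential consists of $n$ half-infinite horizontal cylinders, with these ends and these circumferences, glued along a graph. This theorem underlies the ribbon graph decomposition of the moduli space of curves \cite{Ha,Lo} and Kontsevich's proof of Witten's conjecture \cite{Ko}.

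For $k\ge3$, disjoint simple closed trajectories can fill $Y$ only if $\Psi$ is a power of an abelian or a quadratic differential \cite[Corollary 1]{ST}. Shapiro and Tahar \cite{ST} therefore considered closed \emph{broken} trajectories, which are the level curves of a piecewise linear function $\Phi$, and called such a pair $(\Psi,\Phi)$ a quasi-Strebel structure. They singled out the \emph{positive} differentials, for which $\Phi$ is subharmonic. On the sphere these describe the asymptotic distribution of the zeros of Heine--Stieltjes polynomials \cite{BR,HoSh}. The existence theorem of \cite{ST} starts with a differential and produces a level function, which is far from unique. It leaves open whether Strebel's theorem itself has an analog, that is, whether a pointed Riemann surface determines a canonical $k$-differential.

\medskip
Our main result (Theorem~\ref{th:main}) says that it does, in every order and every genus. We call a positive differential \emph{Strebel} if all local minima of $\Phi$ lie on one level and every zero above this level is simple and is a saddle of $\Phi$. We prove that there is exactly one Strebel $k$-differential with given poles of order $-k$, given residues, and given bounds on the orders of its conical poles. These differentials identify the space of metric ribbon graphs with the decorated Teichm\"uller space (Theorem~\ref{th:homeo}).

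For example, let $k=3$ and allow no conical poles. In Strebel's gluing, bend every edge into a symmetric roof whose sides have inclination $\pi/6$. The trivalent vertices become regular points, and a simple zero of a cubic differential appears at the top of each roof. The theorem says that every pointed Riemann surface, with any circumferences, is obtained in this way exactly once. For odd $k$ the Strebel differential is never a power of a differential of lower order, except possibly on the sphere with one cylinder. For even $k$ and no conical poles it is a power of the classical one, but see Remark~\ref{rem:variant}.

The usual proofs of Strebel's theorem rest on an extremal property, and we know of none for $k\ge3$. We argue differently. When the edge lengths of the graph vary, the area of the surface (measured against that of straight cylinders) is a concave function. A deformation which preserves the complex structure, on the other hand, has a non-negative area form. Comparing the two yields infinitesimal rigidity. We then flatten the roofs and deduce the global statement from the quadratic case by a degree argument. The use of the area form follows Veech \cite{Ve} and Thurston \cite{Th}, and the degree argument is of the type introduced by Titus and Young \cite{TY}.

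Other extensions of Strebel's theorem go in different directions. Gupta and Wolf \cite{GW} treat quadratic differentials with poles of higher order. Luo and Mondello obtain families of ribbon graph parametrizations from hyperbolic geometry, see \cite{Lu,Mo}. A generalized Strebel condition for tuples of differentials, different from ours, is used in the theory of spectral networks \cite{HK}.

\smallskip
The paper is organized as follows. In \S~\ref{sec:basic} we define Strebel $k$-differentials and prove the main theorem. In \S~\ref{sec:HS} we specialize to Heine--Stieltjes theory and study general positive differentials. Open questions are collected in \S~\ref{sec:final}. Theorems labeled by letters are quoted from the literature.

\section{Basic notions and the main theorem}\label{sec:basic}

\subsection{Preliminaries on positive differentials}
Fix the following \emph{data}:
\begin{itemize}
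\item a compact connected Riemann surface $Y$ of genus $g$;
\item a set $P=\{p_1,\dots,p_n\}\subset Y$ with $n\ge1$, and numbers $a_1,\dots,a_n>0$;
\item a divisor $D=\sum_{q\in E}m(q)\,q$, where $E\subset Y\setminus P$ has $s\ge0$ points and $1\le m(q)\le k-1$.
\end{itemize}
We call the points of $E$ \emph{marked} and put $m=0$ outside $E$. We always assume that
\begin{equation}\label{eq:data}
2g-2+n+s>0,\qquad N:=k(2g-2+n)+\deg D\ge0 .
\end{equation}

\begin{definition}
A $k$-differential $\Psi$ is \emph{adapted} to the data if
$$\Psi=\big((-ia_\nu)^k+O(z)\big)\frac{dz^k}{z^k}$$
in a local coordinate centered at each $p_\nu$, and $\ord_v\Psi\ge-m(v)$ for all $v\notin P$. A point $v\notin P$ is a \emph{root} of $\Psi$ if $\ord_v\Psi+m(v)>0$, and this number is its multiplicity.
\end{definition}

If $D=0$, the roots are the zeros of $\Psi$. In general there are $N$ roots counted with multiplicity. Thus the second inequality in \eqref{eq:data} is necessary. It is a restriction only for $(g,n)=(0,1)$, where it reads $\deg D\ge k$. Given it, the first inequality excludes only the sphere with $n=2$ and $D=0$.

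\begin{definition}[comp. \cite{ST}]
A \emph{positive pair} $(\Psi,\Phi)$ consists of an adapted differential $\Psi$ and a continuous subharmonic function $\Phi:Y\setminus P\to\bR$ such that

\noindent (i) outside finitely many points and compact straight segments, $\Phi$ is smooth and $d\Phi$ is a branch of $\im\sqrt[k]{\Psi}$;

\noindent (ii) $\Phi\to+\infty$ at each point of $P$, and $\min\Phi=0$.
\end{definition}

These are the quasi-Strebel structures of the positive differentials of \cite{ST}, with all cylinders pointing upwards. The closure of the set of regular points at which $\Phi$ is not smooth is the \emph{switching set}. The next two lemmas adapt arguments which were given on the sphere in \cite{BR} and \cite[\S2]{HoSh}.

\begin{lemma}\label{lm:gaps}
Let $(\Psi,\Phi)$ be a positive pair, and let $(r,\varphi)$ be flat polar coordinates at $v\in Y\setminus P$. Near $v$ we have
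$$\Phi=\Phi(v)+r\cos\delta(\varphi),$$
where $\delta$ is the angular distance to a finite non-empty set of directions. The angles between consecutive directions of this set have the form $2\pi j/k$ with integers $1\le j\le k$, and these integers add up to $k+\ord_v\Psi$.
\end{lemma}

\begin{proof}
Near $v$ we have $\Phi=\Phi(v)+r\,u(\varphi)$, where $u$ is continuous and piecewise a shifted cosine. Let $\varphi_0$ be a corner of $u$. By continuity, $u=\cos(\varphi-\varphi_0+t)$ to its left and $u=\cos(\varphi-\varphi_0-t)$ to its right, where $0<|t|<\pi$. Subharmonicity forces $u'$ to jump upwards, so $t>0$. Thus $u$ increases just after each corner and decreases just before the next one. It therefore attains the value $1$ in between, and the corner $\varphi_0$ lies at distance $t$ from the nearest maximum on either side. Consecutive maxima with no corner between them are $2\pi$ apart. The maxima are directions of the gradient of $\Phi$, so the angles between them are multiples of $2\pi/k$. These angles add up to the cone angle.
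\end{proof}

We call the directions in Lemma~\ref{lm:gaps} \emph{ascending}, and the integers $j$ the \emph{gaps} at $v$. Along the bisector of a gap $j$ the function $\Phi$ has slope $\cos(\pi j/k)$. This bisector belongs to the switching set exactly when $j<k$, and then the gap at the other end of the segment is $k-j$. The point $v$ is a local minimum (not necessarily strict) if and only if no gap exceeds $k/2$. We call $v$ a \emph{saddle} if the set $\{\Phi<\Phi(v)\}$ is locally disconnected at $v$, that is, if at least two gaps exceed $k/2$. We call $v$ \emph{ordinary} if its only gap is $k$.

\begin{definition}
A \emph{face} is the part of a cylinder $\bC/2\pi a\bZ$ which lies above a closed polygonal line going once around the cylinder, with $x$ non-decreasing along it. A \emph{polygonal surface} is an oriented surface obtained from $n$ faces by gluing their sides isometrically in pairs and adding a point at the end of each face. Its \emph{vertices} are the images of the corners. Corners of angle $\pi$ are allowed.
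\end{definition}

A polygonal surface is a compact Riemann surface in a natural way.

Given a positive pair, take all non-ordinary points. Whenever one of them has a gap $k$, add the descending gradient line which bisects this gap, up to the first non-ordinary point that it meets. It does meet one, since $\Phi\ge0$. We get a finite graph $G$ made of straight segments.

\begin{lemma}\label{lm:faces}
Cutting along $G$ presents $Y$ as a polygonal surface with ends $p_\nu$ and circumferences $2\pi a_\nu$. On each face $\Psi=dw^k$ and $\Phi=y$.
\end{lemma}

\begin{proof}
At ordinary points the gradient lines of $\Phi$ are straight and parallel. An ascending line can arrive at a point only along the bisector of a gap $k$. Hence an ascending line which starts outside $G$ never meets $G$. Since $\Phi$ grows along it with unit speed, it tends to some $p_\nu$. Near $p_\nu$ the function $\Phi$ is the height on a cylinder of circumference $2\pi a_\nu$. Following the gradient lines downwards until they meet $G$, we identify the component of $Y\setminus(G\cup P)$ adjacent to $p_\nu$ with a region $\{y>y_\nu(x)\}$ of this cylinder. Its boundary is formed by banks of the segments of $G$.
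\end{proof}

\subsection{Introducing Strebel $k$-differentials}

\begin{definition}\label{def:strebel}
A positive pair $(\Psi,\Phi)$ is called \emph{Strebel} if

\noindent (S1) $\Phi=0$ at every local minimum of $\Phi$;

\noindent (S2) every root at which $\Phi>0$ is simple and is a saddle.
\end{definition}

We shall encode such pairs by graphs. Fix a closed oriented topological surface $\Sigma$ of genus $g$ with the sets $P$, $E$ and the multiplicities $m$. Let $\T$ be the Teichm\"uller space of $(\Sigma,P\cup E)$.

A \emph{spine} is a finite graph in $\Sigma\setminus P$, taken up to isotopy relative to $P\cup E$, with the following properties. Its complement consists of $n$ disks, each containing one point of $P$. Every point of $E$ is a vertex, and all other vertices have valency at least $3$. A \emph{metric spine} has a length $\ell_e>0$ assigned to each edge $e$. We denote the perimeter of the disk around $p_\nu$ by $2\pi a_\nu$. Metric spines form a locally finite complex $\R$ with one open cell for each spine. One passes to a boundary cell by shrinking a forest each of whose trees contains at most one marked point.

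\begin{THEO}[Strebel, Harer--Mumford--Thurston; see \cite{Str,Ha,Lo,Mo}]\label{th:classical}
Glue a straight half-infinite cylinder to each boundary cycle of a metric spine, and record the resulting point of $\T$ together with $(a_1,\dots,a_n)$. This defines a homeomorphism $\R\to\T\times\bR_{>0}^n$.
\end{THEO}

In \cite{Lo,Mo} the points of $E$ appear as the points of perimeter zero. The cells of the top dimension $6g-6+3n+2s$ are open, and their union is dense in $\R$.

\medskip
We now bend the edges. Put $h=\lfloor k/2\rfloor$. The \emph{weight} of a subgraph is the sum of $m$ over its vertices. An edge $e$ of a spine $\Ga$ is \emph{light} if it separates $\Ga$ and one of the two remaining components is a tree $T(e)$ of weight less than $k/2$. This tree is unique, since $\deg D\ge k$ when $\Ga$ itself is a tree. All other edges are \emph{heavy}. Set
$$j(e)=\begin{cases}\text{the weight of }T(e)&\text{if $e$ is light,}\\ h&\text{if $e$ is heavy.}\end{cases}$$
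Univalent vertices are marked, so $1\le j(e)\le h$. Neither the type of $e$ nor $j(e)$ changes when other edges are shrunk.

The \emph{upper end} $e^+$ of a light edge is its end in $T(e)$, and the other end is denoted by $e^-$. The remaining edges $e'$ at $e^+$ are light and have $e^+$ as their lower end. We write $e'\succ e$ for them, so that
\begin{equation}\label{eq:add}
j(e)=m(e^+)+\sum_{e'\succ e}j(e').
\end{equation}
A vertex which is not an upper end is called a \emph{base vertex}. Thus heavy edges join base vertices, and light edges form trees rooted at base vertices.

For a parameter $\la\in[1,k/2]$ put
$$\theta_e=\min\Big(\frac{\la\pi j(e)}k,\ \frac\pi2\Big).$$
Define a continuous height function $y\ge0$ on the metric spine $\Ga$ as follows.
\begin{itemize}
\item It vanishes at the base vertices.
\item On a light edge it increases from $e^-$ to $e^+$ with slope $\cot\theta_e$.
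\item On a heavy edge it increases from both ends to the midpoint with slope $\cot\theta_e$.
\end{itemize}
Parametrize the $\nu$-th boundary cycle by its length $x\in\bR/2\pi a_\nu\bZ$. The height becomes a function $y_\nu(x)$, and we take the face $\{y\ge y_\nu(x)\}$. Identifying the boundary points which lie over the same point of $\Ga$, we get a polygonal surface $S_\la(\Ga)$. The surface $S_{k/2}(\Ga)$ is that of Theorem~\ref{th:classical}. The shears
\begin{equation}\label{eq:shear}
(x,y)\mapsto(x,\,y+y_\nu(x))
\end{equation}
define a homeomorphism $S_{k/2}(\Ga)\to S_\la(\Ga)$, by which we regard $S_\la(\Ga)$ as a point of $\T$.

A straight piece of an edge $e$ contributes $2\theta_e$ to the cone angle at its lower end and $2\pi-2\theta_e$ at its upper end. Its two banks are glued by a rotation through $\pm2\theta_e$.

\begin{lemma}\label{lm:angles}
In $S_1(\Ga)$ the cone angle at a vertex $v$ of $\Ga$ is at least $2\pi(k-m(v))/k$, with equality if $v$ is an upper end. In every $S_\la(\Ga)$ the cone angle at each unmarked vertex or midpoint is at least $2\pi$.
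\end{lemma}

\begin{proof}
For upper ends the first claim is \eqref{eq:add}. Let $v$ be a base vertex with $b$ heavy half-edges. Let $W$ be the sum of $m(v)$ and of the numbers $j(e)$ over the light edges at $v$. We need $bh+W\ge k$.
\begin{itemize}
\item If $b\ge3$, this follows from $3h\ge k$.
\item If $b=2$, then $v$ is marked or has a light edge, so $W\ge1$.
\item If $b=1$, the heavy edge cuts off a tree of weight $W$, so $W\ge\lceil k/2\rceil=k-h$.
\item If $b=0$, then $\Ga$ is a tree and $W=\deg D\ge k$.
\end{itemize}
The angles at base vertices do not decrease as $\la$ grows. At an unmarked upper end, \eqref{eq:add} gives $\theta_e\le\sum_{e'\succ e}\theta_{e'}$. At the midpoint of a heavy edge the angle is $4\pi-4\theta_e\ge2\pi$.
\end{proof}

\begin{proposition}\label{pr:graphs}
For every $\Ga\in\R$, the pair $(dw^k,y)$ is a Strebel pair on $S_1(\Ga)$. Conversely, every Strebel pair on a surface representing a point of $\T$ is obtained in this way from some $\Ga\in\R$.
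\end{proposition}

\begin{proof}
For $\la=1$ all gluing rotations are through multiples of $2\pi/k$, so $dw^k$ is a $k$-differential. In the coordinate $z=e^{iw/a_\nu}$ we have $dw=-ia_\nu\,dz/z$. By Lemma~\ref{lm:angles} the differential is adapted. The function $y$ has a positive normal derivative on both banks of every edge, so it is subharmonic. Every point with $y>0$ has a descending direction, which is (S1). By Lemma~\ref{lm:angles}, the only roots with $y>0$ are the midpoints of heavy edges for odd $k$. Their two gaps equal $k-h=(k+1)/2$, which gives (S2).

Conversely, let $(\Psi,\Phi)$ be a Strebel pair. By Lemma~\ref{lm:gaps} there are three kinds of points $v\notin P$.

\noindent (a) $\Phi(v)=0$. Then all gaps are at most $k/2$.

\noindent (b) $\Phi(v)>0$ and $v$ is a root. The gaps add up to $k+1-m(v)$, and two of them exceed $k/2$. Hence $k$ is odd, $m(v)=0$, and there are just two gaps, both equal to $k-h$.

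\noindent (c) $\Phi(v)>0$ and $v$ is not a root. By (S1) one gap equals $k-j$ with $0\le j<k/2$. The other gaps add up to $j-m(v)$.

In particular, a gap $k$ occurs only at ordinary unmarked points. So $G$ is the switching set and contains $E$. It has no unmarked univalent points, because the gaps at an unmarked point add up to at least $k$. Take as vertices the marked points and the points of valency at least $3$. By Lemma~\ref{lm:faces} and \eqref{eq:data} we get a spine $\Ga$, and we put $\ell_e=\int_e|dx|$. Edges are straight except at points of kind (b). There are three kinds of edges.

An edge may be level. Then $k$ is even, its gaps equal $h$, and $\Phi=0$ on it by (S1).

An edge may contain a point of kind (b). Then it descends from this point to both ends, where its gap is $h$. If such an end were of kind (c), we would have $j=h$, $m=0$ and no further gaps, so it would not be a vertex. Thus both ends have height $0$, and the edge is a symmetric roof.

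Finally, $\Phi$ may be strictly monotone on an edge $e$, with a gap $j<k/2$ at the lower end. The upper end $v$ is of kind (c). The other edges at $v$ rise from $v$, they are monotone since $\Phi(v)>0$, and their gaps add up to $j-m(v)$. Every vertex of positive height has exactly one descending edge. By induction from the top, $e$ cuts off a tree of monotone edges of weight $j$. Hence $e$ is light, $v=e^+$ and $j=j(e)$.

It remains to show that a non-monotone edge $e$ is heavy. Suppose that it cuts off a tree $T$. Follow non-monotone edges from $e$ into $T$ as far as possible. We reach a vertex $v$ with exactly one non-monotone edge. The gaps at $v$ add up to at least $k-m(v)$, and one of them is $h$. The others are the weights of disjoint subtrees of $T$ not containing $v$. So $T$ has weight at least $k-h\ge k/2$, and $e$ is heavy. Thus $\Phi|_\Ga$ is the height function for $\la=1$, and Lemma~\ref{lm:faces} identifies the surface with $S_1(\Ga)$.
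\end{proof}

For $k=2$ all edges are heavy and level, so Definition~\ref{def:strebel} gives the classical Strebel differentials. For even $k$ and $D=0$ it gives their powers. For odd $k$ and $(g,n)\ne(0,1)$ the spine has a cycle, so $\Psi$ has a simple zero and is not a power.

\subsection{Main theorem}

\begin{theorem}\label{th:main}
For every $k\ge2$ and all data $(Y,P,a,D)$ satisfying \eqref{eq:data}, there exists exactly one Strebel pair $(\Psi,\Phi)$.
\end{theorem}

We prove it together with the following statement. Define
$$F_\la:\R\to\T\times\bR^n_{>0},\qquad F_\la(\Ga)=\big(S_\la(\Ga),a_1,\dots,a_n\big).$$

\begin{theorem}\label{th:homeo}
The map $F_1$ is a homeomorphism, equivariant under the pure mapping class group of $(\Sigma,P\cup E)$. On each cell it is a real-analytic immersion.
\end{theorem}

We first need a statement about deformations of polygonal surfaces whose marked points are among the vertices. Two nearby surfaces with the same gluing pattern can be compared as follows. Triangulate the part of each face below a high horizontal circle, without subdividing the sides. Use affine maps on the triangles and a similarity above the circle. The Beltrami coefficient of this map depends real-analytically on the corners and the circumferences. Hence so does the corresponding point of $\T$.

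\begin{proposition}\label{pr:area}
Let $S_t$ be a family of polygonal surfaces whose corners move with constant velocities $V=\dot x+i\dot y$, the directions of the sides and the circumferences being fixed. Extend $V$ linearly along the sides. Assume that all unmarked vertices have cone angle at least $2\pi$, and that the path $S_t$ in $\T$ has zero derivative at $t=0$. Then
\begin{equation}\label{eq:B}
B:=\sum_{\nu=1}^n\oint\dot y\,d\dot x\le0,
\end{equation}
where the integrals are taken over the boundaries of the faces, from left to right.

If $B=0$, there are a continuous vector field $X$ on $S_0$ and constants $c_\nu$ such that $dw(X)=V-c_\nu$ on the boundary of the $\nu$-th face. Moreover $dw(X)=0$ at every vertex which is marked or has cone angle greater than $2\pi$.
\end{proposition}

\begin{proof}
Choose the comparison maps $S_0\to S_t$ to be the identity near the ends. Their derivative at $t=0$ extends $V$ to a Lipschitz function on each face, vanishing near the end. The derivative of the Beltrami coefficient is $V_{\bar w}\,d\bar w/dw$. It represents the zero tangent vector to $\T$, so it equals $\bar\partial X$ for a continuous vector field $X$ on $S_0$ which vanishes on $P\cup E$. Since $\bar\partial X$ is bounded, $X$ has modulus of continuity $O(\varepsilon\log(1/\varepsilon))$ in conformal charts. For these standard facts see \cite{Ga}. On each face put
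$$\xi=dw(X),\qquad f=V-\xi .$$
By Weyl's lemma $f$ is holomorphic inside the face. It is also holomorphic at $p_\nu$, because there $V=0$ and $X$ is holomorphic with a zero.

Two paired sides are glued by $w\mapsto\zeta w+c(t)$, where $|\zeta|=1$ and $\zeta$ does not depend on $t$. Under this gluing
\begin{equation}\label{eq:glue}
V\mapsto\zeta V+\dot c,\qquad \xi\mapsto\zeta\xi,\qquad f\mapsto\zeta f+\dot c .
\end{equation}
Hence $f$ continues analytically across the open sides, and $f'=df/dw$ is a single-valued holomorphic function away from the vertices.

At a vertex of angle $2\pi\beta$ choose a conformal coordinate $z$ with $w-w_0=\mathrm{const}\cdot z^\beta$ in each corner. Then $\xi=\mathrm{const}\cdot z^{\beta-1}X(z)$. If the vertex is unmarked, then $\beta\ge1$. If it is marked, then $X(z)=O(|z|\log(1/|z|))$. In both cases $\xi$ has a limit in each corner, and the limit is zero if the vertex is marked or $\beta>1$. In particular $f$ is bounded. By Cauchy's estimate $f'$ is meromorphic at $z=0$. Unless it vanishes identically, its order $\mu$ satisfies $\mu+\beta>0$, since otherwise $f$ would be unbounded. So $df$ is integrable along the sides, $|f'|^2$ is integrable over the faces, and Green's formula gives
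$$\sum_\nu\iint|f'|^2\,dx\,dy=\frac12\sum_\nu\im\oint\bar f\,df .$$
Integration by parts shows that $\im\oint\bar V\,d\xi=\im\oint\bar\xi\,dV$ for each face. The right-hand side therefore equals
$$\frac12\sum_\nu\im\oint\bar V\,dV+\frac12\sum_\nu\im\oint\big(\bar\xi\,d\xi-2\bar\xi\,dV\big).$$
By \eqref{eq:glue} the forms $\bar\xi\,d\xi$ and $\bar\xi\,dV$ agree on paired sides. These sides are traversed in opposite directions, so the second sum vanishes. The first term is $-B$. Thus
$$\sum_\nu\iint|f'|^2\,dx\,dy=-B .$$
This proves \eqref{eq:B}. If $B=0$, then $f$ is constant on each face.
\end{proof}

\begin{lemma}\label{lm:immersion}
For every $\la\in[1,k/2]$, the restriction of $F_\la$ to each cell of $\R$ is a real-analytic immersion. Its differential depends continuously on $\la$.
\end{lemma}

\begin{proof}
Place one corner of each face at $x=0$. The corners of $S_\la(\Ga)$ are then linear in $\ell=(\ell_e)$ and polynomial in the slopes $\cot\theta_e$. This gives analyticity and continuity in $\la$.

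The area under the boundaries of the faces is the quadratic form
$$A(\ell)=\sum_\nu\oint y\,dx=\frac12\sum_{e\text{ heavy}}\ell_e^2\cot\theta_e+\sum_{e\text{ light}}\ell_e\big(y(e^+)+y(e^-)\big).$$
If a light edge has $\theta_e=\pi/2$, then so do all edges below it, and $y(e^\pm)=0$. Otherwise $\ell_e=(y(e^+)-y(e^-))\tan\theta_e$. Hence
\begin{equation}\label{eq:A}
A(\ell)=\frac12\sum_{e\text{ heavy}}\ell_e^2\cot\theta_e+\sum_{\substack{e\text{ light}\\ \theta_e<\pi/2}}\Big(\tan\theta_e-\sum_{e'\succ e}\tan\theta_{e'}\Big)\,y(e^+)^2 .
\end{equation}
In the last sum $\sum_{e'\succ e}\theta_{e'}\le\theta_e<\pi/2$ by \eqref{eq:add}. The tangent is superadditive on $[0,\pi/2)$, so all coefficients in \eqref{eq:A} are non-negative. Thus $A$ is non-negative on all real vectors.

Let $\dot\ell$ lie in the kernel of the differential of $F_\la$. The circumferences are linear in $\ell$, so they are constant along $\ell+t\dot\ell$. By Lemma~\ref{lm:angles}, Proposition~\ref{pr:area} applies to this family, and $B=A(\dot\ell)\ge0$. Hence $B=0$, and we obtain $X$ and $c_\nu$ with $dw(X)=V-c_\nu$.

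We claim that $\im c_\nu$ does not depend on $\nu$. An edge $e$ which separates two different faces lies on a cycle, so it is heavy. If $\theta_e<\pi/2$, its midpoint has angle greater than $2\pi$. If $\theta_e=\pi/2$, an end of $e$ carries two heavy half-edges, each contributing $\pi$. This end is then marked or has angle greater than $2\pi$. In both cases $dw(X)$ vanishes at a point of $e$. There $\im c_\nu=\dot y$ for both faces, and $\dot y$ is the same on the two banks. The surface is connected, so the claim follows.

Now let $v$ be an unmarked vertex of $\Ga$ with angle exactly $2\pi$. It has at least three corners. Their upward directions are distinct unit vectors in the tangent plane at $v$. The scalar product of $X(v)$ with each of them equals $\im dw(X)=\dot y(v)-\im c_\nu$, which is the same for all corners. Three points of a circle are not collinear, so $X(v)=0$.

Thus $dw(X)=0$ at all vertices of $\Ga$. In each face $\dot x$ therefore takes the same value at both ends of every edge. This means that $\dot\ell=0$.
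\end{proof}

\begin{lemma}\label{lm:proper}
The map $(\Ga,\la)\mapsto F_\la(\Ga)$ is continuous and proper on $\R\times[1,k/2]$.
\end{lemma}

\begin{proof}
Let $(\Ga_r,\la_r)\to(\Ga,\la)$. By local finiteness we may assume that all $\Ga_r$ lie in one cell, so that $\Ga$ is obtained by shrinking a forest. The type of a surviving edge and its number $j(e)$ are unchanged. Hence the boundaries of the faces converge uniformly, and the gluing isometries along the surviving edges converge.

Remove from $S_\la(\Ga)$ the disks of a small radius $\rho$ about its vertices. What remains is covered by finitely many flat charts and cylinder ends, and the corresponding transition maps of $S_{\la_r}(\Ga_r)$ converge to its own. It therefore embeds in $S_{\la_r}(\Ga_r)$, compatibly with the markings, with dilatation tending to $1$. The complement of the image consists of disks. Each contains the same marked point, if any, as the corresponding removed disk.

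Restrict the embedding to the complement of the disks of radius $2\rho$. The annuli between the radii $\rho$, $2\rho$ and $3\rho$ have moduli independent of $\rho$. So the restriction extends over the disks, respecting the marked points, with dilatation bounded independently of $\rho$ for large $r$, see \cite[Ch.~II, \S8]{LV}. Letting $\rho\to0$ slowly, we get uniformly quasiconformal maps $S_\la(\Ga)\to S_{\la_r}(\Ga_r)$ whose Beltrami coefficients tend to zero almost everywhere. This implies convergence in $\T$ and proves continuity.

All slopes are at most $\cot(\pi/k)$, so the dilatation of \eqref{eq:shear} is bounded in terms of $k$. Thus $F_\la(\Ga)$ and $F_{k/2}(\Ga)$ have the same numbers $a_\nu$ and lie at a bounded Teichm\"uller distance. Closed balls in $\T$ are compact, and $F_{k/2}$ is a homeomorphism by Theorem~\ref{th:classical}. Properness follows.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:homeo}]
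Use $F_{k/2}$ to identify $\R$ with the connected oriented manifold $M=\T\times\bR_{>0}^n$. By Lemma~\ref{lm:proper}, $F_1:M\to M$ is properly homotopic to the identity. So it has degree $1$ and is surjective.

By Lemma~\ref{lm:immersion}, the Jacobian of $F_\la$ at a point of a top cell never vanishes and is continuous in $\la$. Hence $F_1$ is an orientation-preserving local homeomorphism on every top cell. Call a point of $M$ \emph{good} if it is not in the image of any lower cell. These images have measure zero, so good points are dense. Every preimage of a good point has local degree $+1$. Therefore a good point has exactly one preimage.

Now let $b\in M$ be arbitrary. Its fiber is discrete in each cell, hence countable. Suppose that it contains two points. Surround them by disjoint relatively compact coordinate balls $U_1$ and $U_2$ whose boundaries miss the fiber. Let $W$ be a connected open neighborhood of $b$ disjoint from $F_1(\partial U_1\cup\partial U_2)$. The degree of $F_1|_{U_1}$ is constant over $W$. The open set $U_1\cap F_1^{-1}(W)$ is non-empty, so it meets a top cell, and its image contains a good point. The degree over $W$ is therefore positive, and $F_1(U_1)\supset W$. In the same way $F_1(U_2)\supset W$. A good point of $W$ then has two preimages, which is impossible.

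Thus $F_1$ is a proper continuous bijection, hence a homeomorphism. Equivariance is clear from the construction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:main}]
Choose a marking of $(Y,P\cup E)$. By Theorem~\ref{th:homeo} there is exactly one $\Ga$ with $F_1(\Ga)=(Y,a)$, and Proposition~\ref{pr:graphs} gives a Strebel pair on $Y$. By the same proposition any other Strebel pair comes from the same $\Ga$. The two pairs then differ by a conformal automorphism of $Y$ which is isotopic to the identity relative to $P\cup E$. Since $2g-2+n+s>0$, this automorphism is the identity.
\end{proof}

\begin{example}
By uniqueness, the Strebel differential is invariant under all automorphisms of the data. Let $k=3$, $D=0$ and $a_\nu=1$. For the sphere with $P=\{0,1,\infty\}$, and for an arbitrary torus with $P=\{0\}$, there is only one invariant adapted differential. The Strebel differentials are therefore
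$$-\frac i2\,\frac{(z+1)(z-2)(2z-1)}{z^3(z-1)^3}\,dz^3\qquad\text{and}\qquad-\frac i2\,\wp'(z)\,dz^3 .$$
\end{example}

\begin{remark}\label{rem:variant}
Let $D=0$ and let $h$ be any integer with $k/3\le h<k/2$. Then there is exactly one positive pair with the following two properties: $\Phi$ has finitely many local minima, all on the level $0$, and every zero with $\Phi>0$ has just two gaps, both equal to $k-h$.

Indeed, such a pair has no level edges. It also has no vertex of positive height. At the highest one, two rising edges would lead to zeros and have gaps $h$, leaving no room for a gap greater than $k/2$. So all edges are symmetric roofs with $\theta_e=\pi h/k$. Lemma~\ref{lm:angles} holds for these roofs because $3h\ge k$, and the rest of the proof is unchanged. For a trivalent spine, $\Psi$ has points of orders $3h-k$ and $k-2h$, so it is not a power if $h$ is prime to $k$. Such an $h$ exists for all $k\ge3$ except $4$, $6$ and $10$.
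\end{remark}

\section{Heine--Stieltjes theory and general positive differentials}\label{sec:HS}

Let $Q$ be a monic polynomial of degree $k+r$, $r\ge0$, whose roots have multiplicities less than $k$. The Heine--Stieltjes problem asks for the polynomials $V$ of degree $r$ for which $QS^{(k)}=VS$ has a polynomial solution $S$ of a given degree. For a probability measure $\mu$, denote its Cauchy transform by $\mathcal C_\mu(z)=\int(z-\zeta)^{-1}d\mu(\zeta)$.

\begin{THEO}[\cite{BR} for $r=0$, \cite{HoSh} in general]\label{th:HS}
Take a sequence of solutions with $\deg S\to\infty$ for which the monic normalizations of $V$ converge to a polynomial $\widetilde V$. Then the root-counting measures of $S$ converge to a probability measure $\mu$ with $\mathcal C_\mu^k=\widetilde V/Q$ almost everywhere. The support of $\mu$ is a finite forest.
\end{THEO}

The logarithmic potential of $\mu$ is then a level function of the positive differential $i^k\widetilde VQ^{-1}dz^k$, see \cite[Corollary 2]{ST}. For $r=0$ there is only one such measure, and it lives on the Bergkvist--Rullg\aa rd tree. For $k=2$, a distinguished solution of $\mathcal C_\mu^2=\widetilde V/Q$ is the equilibrium measure of the Chebotarev continuum, the continuum of least capacity containing the roots of $Q$, see \cite{MFR}. Theorem~\ref{th:main} gives a common generalization of these two objects.

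\begin{corollary}\label{cor:cheb}
There is exactly one monic polynomial $V_Q$ of degree $r$ for which $i^kV_QQ^{-1}dz^k$ is a Strebel differential, with $D$ the divisor of zeros of $Q$. Up to a constant, its level function is the logarithmic potential of a probability measure $\mu$ with $\mathcal C_\mu^k=V_Q/Q$ almost everywhere. The support of $\mu$ is a tree which contains all roots of $Q$ and of $V_Q$.
\end{corollary}

\begin{proof}
Take $Y=\bC P^1$, $P=\{\infty\}$ and $a_1=1$. The adapted differentials are $i^kVQ^{-1}dz^k$ with $V$ monic of degree $r$, and their roots are the roots of $V$. Apply Theorem~\ref{th:main}. The function $\Phi$ is subharmonic in $\bC$ and equals $\log|z|+O(1)$ at infinity. So, up to a constant, it is the potential of a probability measure $\mu$. The support of $\mu$ is the spine, which is a tree. Finally, $\mathcal C_\mu\,dz=2\partial\Phi$ and $(2i\partial\Phi)^k=\Psi$.
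\end{proof}

We return to arbitrary data and show that, for odd $k$, Definition~\ref{def:strebel} imposes one condition for each degree of freedom of a positive differential.

\begin{definition}
Let $k$ be odd. A positive pair is \emph{generic} if

\noindent (i) all roots are simple and unmarked, and each has two gaps;

\noindent (ii) marked points have one gap, and no point has more than three;

\noindent (iii) the descending gradient lines issuing from the roots with gaps $(1,k)$ end at distinct points, called \emph{feet}, which have two gaps and are not roots.

\noindent The \emph{type} of a generic pair is the isotopy class of the graph $G$ together with the gaps.
\end{definition}

\begin{theorem}\label{th:coord}
Let $k$ be odd, fix the data, and put
$$d=(k-1)(2g-2+n)+\deg D-1 .$$
A generic positive pair has exactly $d+1$ points which are local minima or non-saddle roots. The generic pairs of a given type form a real-analytic manifold of dimension $d$, possibly empty. The differences of the values of $\Phi$ at these $d+1$ points are local coordinates on it.
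\end{theorem}

Conditions (S1) and (S2) ask that these $d+1$ values coincide. In the setting of Corollary~\ref{cor:cheb} we have $d=r$.

\begin{proof}
Take as vertices of $G$ the $N$ roots, the $s$ marked points and the trivalent points, including the feet. Their valencies are $2$, $1$ and $3$. Since $\chi(G)=2-2g-n$, there are $s+4g-4+2n$ trivalent points. No edge is level, because $k$ is odd. A minimum has no descending edge, a saddle has two, and every other vertex has one. Hence the number of minima minus the number of saddles is $\chi(G)$. No root is a minimum, so the minima and the non-saddle roots number $N+\chi(G)=d+1$.

The type fixes the directions of the sides of all faces. The heights $y_v$ of the vertices then determine the polygonal surface, and they can be varied freely as long as no edge collapses. Up to a common constant they form an open set of dimension $N+2s+4g-5+2n$. This is also the dimension of $\T\times\bR^n_{>0}\times\bR^d$. It is therefore enough to prove that the map to this product, whose last component consists of the $d$ differences, is an immersion.

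Let $(\dot y_v)$ lie in the kernel of its differential. We may assume that $\dot y_v=0$ at the $d+1$ distinguished points. An edge from $u$ to $v$ with gap $j$ at $u$ has horizontal length $(y_v-y_u)\tan(\pi j/k)$. Summing over the edges, we get
$$B=-\sum_v\tau_v\,\dot y_v^2,\qquad \tau_v=\sum_{j\text{ a gap at }v}\tan\frac{\pi j}k .$$
At a foot $\tau_v=0$. At a saddle, and at a marked point which is not a minimum, all terms of $\tau_v$ are negative. At a point with three gaps the angles $\pi j/k$ add up to $\pi$. Then $\tau_v$ is the product of the three tangents, which is negative unless $v$ is a minimum. Hence $B\ge0$, and Proposition~\ref{pr:area} gives $B=0$. So $\dot y_v=0$ at all vertices except possibly the feet.

Take $X$ and $c_\nu$ from Proposition~\ref{pr:area}. The highest corner of a face is a saddle or a marked point, so $\im c_\nu=\dot y=0$ there. As in Lemma~\ref{lm:immersion}, it follows that $X$ vanishes at the points with three gaps. Thus $\dot x=c_\nu$ at every corner which does not lie at a foot. A foot has one corner of angle $\pi$. Each of its other two corners is joined by a vertical side to a corner at a root, so $\dot x=c_\nu$ there as well.

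Now take a straight switching segment whose ends are not feet and whose interior vertices are feet, and choose one of its banks. The vertical edges attached on this bank cut it into pieces whose horizontal lengths are stationary. The height differences along these pieces are then stationary too. Since $\dot y=0$ at the ends, it vanishes at the feet of these vertical edges. Every foot occurs in this way, so the kernel is zero.
\end{proof}

\section{Outlook}\label{sec:final}

\noindent
{\bf 1.} Our proof takes the quadratic case as its starting point, and it gives no variational description of the Strebel pair.

\begin{problem}
Is the Strebel $k$-differential the solution of an extremal problem? In particular, what replaces capacity for the tree of Corollary~\ref{cor:cheb}?
\end{problem}

\noindent
{\bf 2.} Theorem~\ref{th:coord} is local, and it says nothing about the way in which different types fit together.

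\begin{problem}
For which data does the space of all positive pairs contract onto the Strebel pair?
\end{problem}

For $r=1$ in the setting of \S~\ref{sec:HS}, this is closely related to the conjecture that the roots of Van Vleck polynomials accumulate on a tree, see \cite{Sh}.

\smallskip
\noindent
{\bf 3.} On a closed surface, the heights theorem of Hubbard--Masur and Renelt provides quadratic differentials with prescribed ring domains, see \cite[\S21]{Str}. Our construction does not extend to this case directly, since the roofs on the two boundaries of a short cylinder may collide.

\begin{problem}
Find an analog of Theorem~\ref{th:main} for holomorphic $k$-differentials with prescribed cylinders of closed broken trajectories.
\end{problem}

\end{document}
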